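\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\PHI}{\boldsymbol{F}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\BPGD}{\ensuremath{\mathtt{BPGD}}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dsat}{d_{\mathrm{sat}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\fF}{\mathfrak{F}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Belief Propagation guided decimation on random $k$-XORSAT: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin [Proc.\ ICALP 2025] determined the density up to which \emph{Belief Propagation Guided Decimation} solves random $k$-XORSAT with non-vanishing probability, as well as the limit of this probability.
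We give a short and self-contained proof of their theorem.
The success probability is expressed exactly in terms of a single queue, and one recurrence for this queue yields both the positive and the negative part.
The argument also gives an error term $O(1/n)$ below the threshold and shows that the algorithm fails at the threshold itself.
\hfill MSc: 60C05, 68W20
\end{abstract}
\maketitle

\section{Introduction and results}\label{sec_intro}

\subsection{Background and motivation}
A $k$-XORSAT formula is a system of parity constraints on $k$ variables each.
Although Gaussian elimination solves such systems, random instances display many of the phase transitions that are expected of harder problems like random $k$-SAT.
They are therefore a natural testing ground for the message passing algorithms proposed by statistical physicists.

One of these algorithms is Belief Propagation Guided Decimation (`\BPGD').
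Ricci-Tersenghi and Semerjian~\cite{RTS} predicted its threshold and its success probability on random $k$-XORSAT.
Yung~\cite{Yung} obtained negative results for large enough $k$ at densities beyond the clustering threshold.
Subsequently Chatterjee, Coja-Oghlan, Kang, Krieg, Rolvien and Sorkin~\cite[Theorem~1.1]{CCKKRS} proved the prediction for all $k\geq3$.
Their proof has two separate halves.
Below the threshold it combines the method of differential equations with a study of short cycles.
Above the threshold it compares the algorithm with an idealised decimation process, whose analysis rests on a rank formula for sparse random matrices.
The purpose of this paper is to derive both halves from one elementary computation.

Fix an integer $k\geq3$ and a real $d>0$.
The random formula $\PHI=\PHI(n,d,k)$ has variables $x_1,\ldots,x_n$ and a Poisson number $\vm$ of clauses, with mean $dn/k$.
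Each clause independently picks a uniformly random set of $k$ variables, negates each of them independently with probability $1/2$, and demands that the XOR of the resulting literals be true.

\subsection{Belief Propagation Guided Decimation}\label{sec_bpgd}
Consider a XORSAT formula whose clauses may have different lengths.
Write $\partial a$ for the set of variables in clause $a$ and $\partial x$ for the set of clauses that contain variable $x$.
For $x\in\partial a$ and $\ell\geq0$, Belief Propagation (`BP') computes two probability distributions $\mu_{a\to x,\ell}$ and $\mu_{x\to a,\ell}$ on $\{0,1\}$, called \emph{messages}.
They are uniform for $\ell=0$, and
\begin{align}\label{eq_bp}
\mu_{a\to x,\ell+1}(r)&\propto\sum_{\substack{\tau\in\{0,1\}^{\partial a}:\ \tau_x=r,\\ \tau\text{ satisfies }a}}\ \prod_{y\in\partial a\setminus\{x\}}\mu_{y\to a,\ell}(\tau_y),&
\mu_{x\to a,\ell+1}(r)&\propto\prod_{b\in\partial x\setminus\{a\}}\mu_{b\to x,\ell}(r).
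\end{align}
The \emph{BP marginal} of $x$ is the limit as $\ell\to\infty$ of the distribution $\mu_{x,\ell}(r)\propto\prod_{b\in\partial x}\mu_{b\to x,\ell}(r)$.

\BPGD\ performs the following steps for $t=0,\ldots,n-1$.
\begin{enumerate}[(1)]
\item Substitute the values chosen for $x_1,\ldots,x_t$ into $\PHI$ and discard the clauses that have no variable left.
\item Run BP on the resulting formula and draw the value of $x_{t+1}$ from its BP marginal.
\end{enumerate}
The algorithm \emph{succeeds} if the final assignment satisfies $\PHI$.
A convention for messages that cannot be normalised is fixed in~\cite{CCKKRS}.
It plays no role here: by Lemma~\ref{lem_bp} below, the normalisations and limits exist as long as the values chosen so far extend to a solution.

\subsection{The success probability of \BPGD}
Let
\[\dmin(k)=\left(\frac{k-1}{k-2}\right)^{k-2}.\]

\begin{theorem}\label{thm_main}
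Let $k\geq3$ and $d>0$.
\begin{enumerate}[(i)]
\item If $d<\dmin(k)$, then
\[
\pr[\BPGD\text{ succeeds on }\PHI]=\exp\left(-\frac{d^2(k-1)^2}{4}\int_0^1\frac{z^{2k-4}(1-z)}{1-d(k-1)z^{k-2}(1-z)}\,\mathrm dz\right)+O(1/n).
\]
\item If $d\geq\dmin(k)$, then $\pr[\BPGD\text{ succeeds on }\PHI]=o(1)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm_main} contains \cite[Theorem~1.1]{CCKKRS}.
That theorem states (i) with error $o(1)$, and (ii) for $\dmin(k)<d<\dsat(k)$, where $\dsat(k)>\dmin(k)$ is the satisfiability threshold.
We remark that for $d<\dsat(k)$ the formula is satisfiable with probability $1-o(1)$~\cite{Ayre,DM,PS}.
Hence, in that range the limits are the same if $\PHI$ is conditioned on being satisfiable.

\section{Overview}\label{sec_over}

\noindent
We state three propositions and deduce Theorem~\ref{thm_main} from them.
The first removes the messages and the signs from the problem, the second turns what remains into a queue, and the third evaluates the queue.

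\subsection{Free variables}\label{sec_free}
Call a set $U$ of variables \emph{closed} if no clause of $\PHI$ has exactly one variable outside $U$.
Starting from any set $U$, keep adding a variable that is the only variable of some clause outside the current set, for as long as this is possible.
Each added variable lies in every closed superset of $U$.
Thus, the procedure ends with the smallest closed superset of $U$, which we denote by $\cl(U)$.

We call $x_t$ \emph{free} if $x_t\notin\cl(\{x_1,\ldots,x_{t-1}\})$.
Let $N$ be the number of free variables and set
\[X=\vm-(n-N).\]
It takes one clause to determine each of the $n-N$ other variables, so $X$ can be thought of as the number of redundant clauses.
Neither $N$ nor $X$ depends on the signs.

\begin{proposition}\label{prop_exact}
We have $\pr[\BPGD\text{ succeeds on }\PHI]=\ex[2^{-X}]$.
\end{proposition}

\subsection{The queue}\label{sec_queue}
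To compute $X$ we list the variables in a new order $v_1,\ldots,v_n$.
Suppose that $S_s=\{v_1,\ldots,v_s\}$ has been selected, where $S_0=\emptyset$.
A variable $w\notin S_s$ is \emph{pending} at time $s$ if it is the only variable of some clause outside $S_s$.
Step $s$, for $s=0,\ldots,n-1$, consists of two actions.
\begin{description}
\item[Select] Let $v_{s+1}$ be the pending variable of least index. If no variable is pending, let $v_{s+1}$ be the variable of least index outside $S_s$.
\item[Expose] For each $w\notin S_{s+1}$ inspect all sets that consist of $w$, $v_{s+1}$ and $k-2$ variables from $S_s$. Let $\xi_s(w)$ be the total number of clauses on these sets.
\end{description}
A variable $w\notin S_{s+1}$ is pending at time $s+1$ iff it was pending at time $s$ or $\xi_s(w)\geq1$.
Let $Q_s$ be the number of pending variables at time $s$, and let $A_s$ be the number of variables that newly become pending in step $s$.
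Then
\begin{equation}\label{eq_queue}
Q_0=0,\qquad Q_{s+1}=Y_s+A_s,\qquad\text{where }Y_s=\max\{Q_s-1,0\}.
\end{equation}
Further, let
\[D_s=\sum_{w\notin S_{s+1}}\xi_s(w)-A_s\geq0,\qquad X_s=D_0+\cdots+D_{s-1}.\]
Finally, let $\fF_s$ be the $\sigma$-algebra generated by the numbers of clauses on each of the sets inspected before step $s$.
It determines $S_{s+1}$, the set of variables pending at time $s$, and $X_s$.

\begin{proposition}\label{prop_queue}
We have $X_n=X$.
Moreover, given $\fF_s$ the random variables $\xi_s(w)$, $w\notin S_{s+1}$, are independent with distribution $\Po(p_s)$, where
\[p_s=d\binom{s}{k-2}\Big/\binom{n-1}{k-1}.\]
\end{proposition}

The point is that $p_s$ is deterministic, because time counts the selected variables.
Indeed, letting
\[g(z)=d(k-1)z^{k-2},\qquad f(z)=(1-z)g(z),\]
we have, uniformly for $0\leq s<n$,
\begin{equation}\label{eq_ps}
p_s=g(s/n)/n+O(n^{-2}),\qquad (n-s-1)p_s=f(s/n)+O(1/n).
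\end{equation}
So the queue serves one variable per step, while clauses arrive at rate about $f(s/n)$.
The following proposition covers the entire period during which this rate stays below one.

\begin{proposition}\label{prop_main}
Fix $0<\zeta\leq1$ such that $f(z)<1$ for all $z\in[0,\zeta]$.
Then
\[\ex\left[2^{-X_{\lfloor\zeta n\rfloor}}\right]=\exp(-I(\zeta))+O(1/n),\qquad\text{where }I(\zeta)=\frac14\int_0^\zeta\frac{f(z)g(z)}{1-f(z)}\,\mathrm dz.\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm_main}}
The maximum of $f$ on $[0,1]$ is attained at $z=(k-2)/(k-1)$ and equals $d/\dmin(k)$.
Hence, if $d<\dmin(k)$, we may apply Proposition~\ref{prop_main} with $\zeta=1$.
Since $f(z)g(z)=d^2(k-1)^2z^{2k-4}(1-z)$, assertion (i) follows from Propositions~\ref{prop_exact} and~\ref{prop_queue}.

If $d\geq\dmin(k)$, let $z_*\in(0,1)$ be the smallest solution of $f(z)=1$ in $[0,1]$.
Then $f<1$ on $[0,z_*)$ because $f(0)=0$.
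As $X=X_n\geq X_{\lfloor\zeta n\rfloor}$, the three propositions show that
\[\limsup_{n\to\infty}\pr[\BPGD\text{ succeeds on }\PHI]\leq\exp(-I(\zeta))\qquad\text{for every }0<\zeta<z_*.\]
As $z\uparrow z_*$ we have $0<1-f(z)=O(z_*-z)$, while $f(z)g(z)\to g(z_*)>0$.
Therefore $I(\zeta)\to\infty$ as $\zeta\uparrow z_*$, which proves (ii).\qed

\subsection{Discussion}
The closest earlier work is~\cite{CCKKRS}.
For part (i) that article couples \BPGD\ with Unit Clause Propagation and tracks the numbers of clauses of all lengths by Wormald's method~\cite{Wormald}.
It then identifies the `toxic cycles' that cause conflicts, computes the factorial moments of the number of conflicts, and treats the final $\varepsilon n$ steps separately.
For part (ii) it counts the frozen variables of the decimation process, by way of Warning Propagation, the rank formula from~\cite{Rank} and an interpolation argument.
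The present proof uses none of this machinery, and it relies on no result from the literature beyond basic properties of the Poisson distribution.
On the other hand, it says nothing about the phase transitions of the decimation process itself, which are the subject of the separate results \cite[Theorems~1.2 and~1.3]{CCKKRS}.

Several of the ideas that we use have a history.
That BP on XORSAT amounts to unit clause propagation is explained in~\cite{RTS} and exploited in~\cite{CCKKRS}.
Averaging over the signs is familiar from random $2$-XORSAT, where each independent cycle costs a factor of $1/2$; see, e.g.,~\cite{Monasson}.
The exploration in Section~\ref{sec_queue} is a variant of the collapse of Poisson hypergraphs studied by Darling and Norris~\cite{DN}, and the redundant clauses resemble the inessential edges of Goldschmidt and Norris~\cite{GN}.
Treating unit clauses as a queue is standard for random $k$-SAT~\cite{Achlioptas,CF,FS}.
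In particular, Frieze and Suen~\cite{FS} computed the limiting success probability of a unit clause algorithm on random $3$-SAT, and our passage from (i) to (ii) via a divergent integral is in the spirit of their work.
Deroulers and Monasson~\cite{DeM} derived formulas of this type heuristically by means of generating functions.

Finally, the proof of Proposition~\ref{prop_main} adds a small correction to the quantity of interest in order to cancel its dependence on the queue length.
This is an instance of the perturbed test function method~\cite{Kushner}.
The correction is quadratic, as in Kendall's derivation of the Pollaczek--Khinchine formula~\cite{Kendall}.
The contribution of the present paper is to combine these devices into a single recurrence, namely~\eqref{eq_rec}, which requires neither concentration nor the convergence of the queue to equilibrium.

\subsection{Organisation}
Sections~\ref{sec_exact}, \ref{sec_pqueue} and~\ref{sec_main} contain the proofs of Propositions~\ref{prop_exact}, \ref{prop_queue} and~\ref{prop_main}, respectively.

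\section{Proof of Proposition~\ref{prop_exact}}\label{sec_exact}

\noindent
It suffices to understand BP along the runs of the algorithm that lead to a solution.

\begin{lemma}\label{lem_bp}
Let $\sigma$ be a solution of $\PHI$ and run BP on the formula obtained by substituting $\sigma(x_1),\ldots,\sigma(x_t)$ for $x_1,\ldots,x_t$.
Then no normalisation fails.
The BP marginal of $x_{t+1}$ is uniform if $x_{t+1}$ is free, and is the point mass on $\sigma(x_{t+1})$ otherwise.
\end{lemma}
\begin{proof}
Call a message to or from $x$ \emph{hard} if it is the point mass on $\sigma(x)$.
By induction on $\ell$, every message is hard or uniform, and
\begin{description}
\item[H1] $\mu_{a\to x,\ell+1}$ is hard iff $\mu_{y\to a,\ell}$ is hard for all $y\in\partial a\setminus\{x\}$,
\item[H2] $\mu_{x\to a,\ell+1}$ is hard iff $\mu_{b\to x,\ell}$ is hard for some $b\in\partial x\setminus\{a\}$.
\end{description}
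Indeed, consider~\eqref{eq_bp}.
If all $y\in\partial a\setminus\{x\}$ take their values under $\sigma$, then $\sigma(x)$ is the only value of $x$ that satisfies $a$.
By contrast, a parity of independent bits is uniform as soon as one of the bits is uniform.
This gives \textbf{H1}.
Moreover, all hard messages to $x$ are concentrated on the same value, which gives \textbf{H2}.
For the same reason $\mu_{x,\ell}$ is the point mass on $\sigma(x)$ if some $\mu_{b\to x,\ell}$ is hard, and is uniform otherwise.

Let $U=\{x_1,\ldots,x_t\}$.
Since $\cl(U)$ is closed, \textbf{H1}, \textbf{H2} and induction on $\ell$ show that hard messages are only ever sent to or from variables in $\cl(U)$.
This settles the case that $x_{t+1}$ is free.

Conversely, list $\cl(U)\setminus U$ as $y_1,y_2,\ldots$ so that $y_j$ is the only variable of some clause $a_j$ outside $U\cup\{y_1,\ldots,y_{j-1}\}$.
The clauses $a_j$ are distinct, as $a_i$ does not contain $y_j$ for $i<j$.
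Hence, \textbf{H1}, \textbf{H2} and induction on $j$ show that $\mu_{a_j\to y_j,\ell}$ is hard for all $\ell\geq2j-1$.
If $x_{t+1}$ is not free, then it is one of the $y_j$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exact}]
Lemma~\ref{lem_bp} shows that, given $\PHI$, the algorithm outputs each solution with probability exactly $2^{-N}$.
Thus, it succeeds with probability $\ex[2^{-N}Z]$, where $Z$ is the number of solutions of $\PHI$.
Now condition on $\vm$ and on the variable sets of the clauses, which determine $N$.
Since the signs are still random, each of the $2^n$ assignments is a solution with probability $2^{-\vm}$.
Hence, $\ex[2^{-N}Z]=\ex[2^{-N+n-\vm}]=\ex[2^{-X}]$.
\end{proof}

\section{Proof of Proposition~\ref{prop_queue}}\label{sec_pqueue}

\noindent
Every set of $k$ variables is inspected exactly once, namely in the step that selects the $(k-1)$-th of its elements.
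The numbers of clauses on these sets are independent Poisson variables with mean $(dn/k)/\binom nk=d/\binom{n-1}{k-1}$.
Which sets are inspected in step $s$ is determined by the earlier inspections.
Therefore, given $\fF_s$, the numbers of clauses on them are still independent with the same distribution.
As each $w\notin S_{s+1}$ accounts for $\binom s{k-2}$ of these sets, and different $w$ account for different sets, we obtain the second assertion.

We also see that $\sum_s\sum_w\xi_s(w)=\vm$.
Moreover, a pending variable remains pending until it is selected, so $\sum_sA_s$ counts the variables that are pending when they are selected.
To prove $X_n=\vm-(n-N)$ it remains to check that these are precisely the variables that are not free.

So let $v_{s+1}=x_t$ and $U=\{x_1,\ldots,x_{t-1}\}$.
If $x_t$ is not pending at time $s$, then no variable is.
Thus, $S_s$ is a closed set that contains $U$ but not $x_t$, whence $x_t$ is free.
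Now suppose that $x_t$ is pending at time $s$.
Any $v_j$ with $j\leq s$ that was not pending when selected had the least index among the unselected variables, which included $x_t$; so $v_j\in U$.
Every other $v_j$ with $j\leq s+1$ is the only variable of some clause outside $S_{j-1}$.
By induction on $j$ we conclude that $S_{s+1}\subseteq\cl(U)$, and thus $x_t$ is not free.\qed

\section{Proof of Proposition~\ref{prop_main}}\label{sec_main}

\noindent
Let $T=\lfloor\zeta n\rfloor$, $f_s=f(s/n)$ and $g_s=g(s/n)$.
Throughout this section $n$ is large, and the constants in $O(\,\cdot\,)$ depend on $d,k,\zeta$ only.
We first verify that the queue stays short.

\begin{lemma}\label{lem_short}
For all $s\leq T$ we have $\ex[(1+Y_s)^3]=O(1)$.
\end{lemma}
\begin{proof}
Fix $\varphi$ with $\max_{[0,\zeta]}f<\varphi<1$ and let $s<T$.
We have $A_s\leq\sum_w\xi_s(w)$.
By Proposition~\ref{prop_queue} and~\eqref{eq_ps}, given $\fF_s$ this sum is Poisson with mean at most $\varphi$.
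Hence, $\ex[\varphi^{-A_s}\mid\fF_s]\leq e^{1-\varphi}$.
Since $Y_{s+1}$ equals either $0$ or $Y_s+A_s-1$, we obtain
\[\ex[\varphi^{-Y_{s+1}}]\leq1+\kappa\,\ex[\varphi^{-Y_s}],\qquad\text{where }\kappa=\varphi e^{1-\varphi}<1.\]
As $Y_0=0$, induction yields $\ex[\varphi^{-Y_s}]\leq1/(1-\kappa)$ for all $s\leq T$, which implies the assertion.
\end{proof}

Next we compute the effect of a single step on the weight $2^{-X_s}$ and on the quantity
\[W_s=Q_s(Q_s-1)=Y_s(Y_s+1).\]
The two expressions for $W_s$ agree even if $Q_s=0$, so an empty queue needs no special treatment.

\begin{lemma}\label{lem_step}
For all $s<T$ we have
\begin{align}
\ex[2^{-D_s}\mid\fF_s]&=1-\frac{g_s}{4n}(2Y_s+f_s)+O\left((1+Y_s)^2/n^2\right),\label{eq_step1}\\
\ex[2^{-D_s}W_{s+1}\mid\fF_s]&=W_s-2(1-f_s)Y_s+f_s^2+O\left((1+Y_s)^3/n\right).\label{eq_step2}
\end{align}
\end{lemma}
\begin{proof}
Write $Y=Y_s$ and $p=p_s$.
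Among the variables $w\notin S_{s+1}$ there are $Y$ that were already pending at time $s$.
Each of them contributes $\xi_s(w)$ to $D_s$ and nothing to $A_s$.
Each of the remaining $M=n-s-1-Y$ variables contributes nothing if $\xi_s(w)=0$, and otherwise contributes $\xi_s(w)-1$ to $D_s$ and $1$ to $A_s$.
Since $\ex[2^{-\Po(p)}]=e^{-p/2}$, Proposition~\ref{prop_queue} yields for every real $u$ the identity
\begin{equation}\label{eq_pgf}
\ex[2^{-D_s}u^{A_s}\mid\fF_s]=e^{-pY/2}\left(e^{-p}+2u(e^{-p/2}-e^{-p})\right)^M=G\cdot(1-q+qu)^M,
\end{equation}
where
\[G=e^{-pY/2}\left(1-(1-e^{-p/2})^2\right)^M\leq1,\qquad q=\frac{2(e^{-p/2}-e^{-p})}{2e^{-p/2}-e^{-p}}=p+O(p^2).\]
By~\eqref{eq_ps}, both $Mp$ and $Mq$ are $O(1)$ and equal $f_s+O((1+Y)/n)$.
Hence,
\[-\log G=\frac{pY}2+\frac{Mp^2}4+O(Mp^3)=\frac{g_s}{4n}(2Y+f_s)+O\left((1+Y)/n^2\right).\]
Setting $u=1$ in~\eqref{eq_pgf} and using that $e^{-x}=1-x+O(x^2)$ for $x\geq0$, we obtain~\eqref{eq_step1}.

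Further, \eqref{eq_queue} gives
\[W_{s+1}=(Y+A_s)(Y+A_s-1)=W_s-2Y+2YA_s+A_s(A_s-1).\]
Differentiating~\eqref{eq_pgf} once and twice at $u=1$, we therefore find
\[\ex[2^{-D_s}W_{s+1}\mid\fF_s]=G\cdot\left(W_s-2Y+2YMq+M(M-1)q^2\right).\]
Here $G=1+O((1+Y)/n)$, $Mq=f_s+O((1+Y)/n)$ and $M(M-1)q^2=f_s^2+O((1+Y)/n)$.
Thus, \eqref{eq_step2} follows.
\end{proof}

The main terms of~\eqref{eq_step1} and~\eqref{eq_step2} each contain a multiple of $Y_s$.
We complete the proof by forming the linear combination in which these two multiples cancel.

\begin{proof}[Proof of Proposition~\ref{prop_main}]
For $s\leq T$ let
\[c_s=\frac{g_s}{4n(1-f_s)},\qquad h_s=\ex\left[2^{-X_s}(1-c_sW_s)\right].\]
Since $g/(1-f)$ is smooth on $[0,\zeta]$, we have $c_s=O(1/n)$ and $c_{s+1}=c_s+O(n^{-2})$ for $s<T$.
Hence, Lemma~\ref{lem_step} shows that up to errors of $O((1+Y_s)^3/n^2)$,
\begin{align*}
\ex\left[2^{-D_s}(1-c_{s+1}W_{s+1})\mid\fF_s\right]
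&\approx1-c_s(1-f_s)(2Y_s+f_s)-c_s\left(W_s-2(1-f_s)Y_s+f_s^2\right)\\
&=1-c_sf_s-c_sW_s\\
&\approx(1-c_sf_s)(1-c_sW_s).
\end{align*}
We multiply by the $\fF_s$-measurable factor $2^{-X_s}\leq1$ and take expectations.
Lemma~\ref{lem_short} bounds the expected error, and we arrive at
\begin{equation}\label{eq_rec}
h_{s+1}=(1-c_sf_s)h_s+O(n^{-2})\qquad(0\leq s<T).
\end{equation}
Because $h_0=1$ and $0\leq c_sf_s=O(1/n)$, iterating~\eqref{eq_rec} gives
\[h_T=\prod_{s<T}(1-c_sf_s)+O(1/n)=\exp\left(-\frac1{4n}\sum_{s<T}\frac{f_sg_s}{1-f_s}\right)+O(1/n)=\exp(-I(\zeta))+O(1/n),\]
the exponent being a Riemann sum of a smooth function.
Finally, Lemma~\ref{lem_short} shows that $|\ex[2^{-X_T}]-h_T|\leq c_T\ex[W_T]=O(1/n)$.
\end{proof}

\end{document}
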